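\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nks}{\ensuremath{S^3\times S^3}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qe}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Almost complex surfaces of every genus]{Embedded almost complex surfaces of every genus in the nearly K\"ahler $\nks$}
\author{Claude}
\date{Autonomous unpublished manuscript}

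\begin{document}

\begin{abstract}
We prove that every closed orientable surface can be embedded as an almost complex surface in the homogeneous nearly K\"ahler~$\nks$. In each positive genus there are infinitely many non-congruent examples, and their areas are unbounded. The starting point is the correspondence of Bolton, Dillen, Dioos and Vrancken between almost complex surfaces and solutions of the $H$-system. We construct non-conformal solutions from a Fuchsian system with four poles and solve the resulting period problem. As a consequence, the $G_2$-cone over~$\nks$ contains associative cones with an isolated singularity and a link of any prescribed genus.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Butruille~\cite{butruille} there are four homogeneous strictly nearly K\"ahler manifolds of dimension six: $S^6$, $\C P^3$, the flag manifold of~$\C^3$ and~$\nks$. Their almost complex surfaces, also called pseudoholomorphic curves, are minimal. They are also the links of the associative cones in the corresponding $G_2$-cones. A basic question is which closed surfaces occur.

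In the first three spaces many almost complex surfaces can be written down from holomorphic data. In this way Bryant obtained examples of every genus in~$S^6$, possibly with branch points~\cite{bryant1}, and in~$\C P^3$~\cite{bryant2}; see also~\cite{aslan}. For~$\nks$ no such algebraic construction is known. Bolton, Dillen, Dioos and Vrancken~\cite{bddv} proved that its almost complex 2-spheres are totally geodesic, and they described a totally geodesic sphere and torus. Their main tool is the following observation. If $(p,q)$ is an almost complex surface, then the form~$p^{-1}dp$, rotated through~$2\pi/3$, is locally the differential of a solution of the $H$-system~\cite{wente}
\begin{equation}\label{eq:H}
 \varepsilon_{uu}+\varepsilon_{vv}=-\frac{4}{\sqrt3}\,\varepsilon_u\times\varepsilon_v ,
\end{equation}
and every solution, conformal or not, arises in this way. This correspondence was developed in~\cite{bdv} and related to harmonic maps into~$S^3$ in~\cite{dvv}. It is local, and we know of no published closed example of genus at least two other than branched coverings of spheres and tori.

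In this paper we solve the period problem of the correspondence on a surface of prescribed genus. The paper is arranged as follows. In Section~1 we express the correspondence in terms of loops, so that closing the surface becomes a condition at the three cube roots of unity. In Section~2 we estimate the monodromy of a Fuchsian system, and in Section~3 we use it to construct closed almost complex surfaces. In Section~4 these are compared with rotational surfaces, and in Section~5 we show that they have no double points. The outcome is the following theorem.

\begin{theorem*}
For every $g\geq1$ the nearly K\"ahler~$\nks$ contains a sequence of closed, connected, embedded almost complex surfaces of genus~$g$ whose areas tend to infinity.
\end{theorem*}

Thus the rigidity of almost complex spheres has no analogue in any other genus. After rescaling, the cone over~$\nks$ is the asymptotic cone of the Bryant--Salamon metric on~$S^3\times\mathbb R^4$~\cite{bs}. Including the sphere of~\cite{bddv}, we obtain the next statement.

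\begin{corollary*}
Every closed connected orientable surface is the link of an associative cone in the $G_2$-cone over~$\nks$ which is smooth and embedded away from the vertex.
\end{corollary*}

The surfaces look like two totally geodesic spheres joined by $g+1$ long chains of spheres. This picture comes from the gluing constructions of Kapouleas~\cite{kapouleas} and Jleli and Pacard~\cite{jp} for constant mean curvature surfaces, and of Haskins and Kapouleas~\cite{hk} for special Lagrangian cones. Our analysis uses the loop group description of harmonic maps~\cite{hitchin,uhlenbeck} and the method of Dorfmeister, Pedit and Wu~\cite{dpw}. Hypergeometric potentials were used for trinoids in~\cite{skkr}. Solving a monodromy problem in a Banach algebra of loops is an idea of Traizet~\cite{traizet}; see~\cite{hht} for closed minimal surfaces in~$S^3$. Lemma~\ref{lem:monodromy} is an elementary estimate in the spirit of Jimbo's formulas~\cite{jimbo}, and Lemma~\ref{lem:approx} follows the treatment of Delaunay ends in~\cite{krs,raujouan}. From this literature the proofs below use only the Iwasawa decomposition.

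\section{Preliminaries}

We identify the unit quaternions with~$SU(2)$ and define a diagonal matrix~$D(x)$ by
\[
 \alpha+\beta\qj=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix},
 \qquad D(x)=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}.
\]
Thus $\qi=D(i)$ and $\qk=\qi\qj$. We call~$\alpha$ the complex part of~$\alpha+\beta\qj$. We put $\omega=e^{2\pi i/3}$ and $\lambda_j=\omega^{-j}$, where $j$ is read modulo~$3$.

As in~\cite{bddv}, the almost complex structure at $(p,q)\in\nks$ is
\[
 J(U,W)=\tfrac1{\sqrt3}\bigl(2pq^{-1}W-U,\,-2qp^{-1}U+W\bigr),
\]
and the nearly K\"ahler metric is the $J$-invariant part of the product metric. Let $z=u+iv$ be a coordinate on a Riemann surface. A map $\phi=(p,q)$ is almost complex if $\phi_v=J\phi_u$, or equivalently
\begin{equation}\label{eq:ac}
 q^{-1}q_z=(1+\omega)\,p^{-1}p_z .
\end{equation}
We shall record a point $(p,q)$ by the triple
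\[
 (a_0,a_1,a_2)=(qp^{-1},q^{-1},p),\qquad a_j=\alpha_j+\beta_j\qj .
\]
The complex part of the identity $a_{j+1}a_j=a_{j+2}^{-1}$ is
\begin{equation}\label{eq:beta}
 \beta_{j+1}\bar\beta_j=\alpha_j\alpha_{j+1}-\bar\alpha_{j+2}.
\end{equation}
The group~$SO(3)$ acts by rotating the three vectors~$\im a_j$ simultaneously. This action preserves~$J$ and the metric.

Let $\A$ be the Banach algebra of complex functions of Sobolev class~$H^1$ on the circle $|\lambda|=1$, with norm~$\|\cdot\|$. Let $\A_+$ be the subalgebra of functions which extend holomorphically to the unit disc. A loop is an element of~$SL(2,\A)$. It is \emph{unitary} if its values lie in~$SU(2)$, and \emph{positive} if its entries lie in~$\A_+$. The Iwasawa decomposition (\cite[Chapter~8]{ps}, \cite{dpw}) states that every loop is a product~$F\Psi_+$ of a unitary and a positive loop. The factor~$F$ is unique up to right multiplication by a constant in~$SU(2)$. If $\Psi_+(0)$ is required to be upper triangular with positive diagonal, both factors depend smoothly on the loop. For a matrix function~$M$ of~$\lambda$ we write
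\[
 M^\sharp=D(\lambda^{1/2})^{-1}MD(\lambda^{1/2})=\begin{pmatrix}M_{11}&\lambda^{-1}M_{12}\\ \lambda M_{21}&M_{22}\end{pmatrix}.
\]

\begin{lemma}\label{lem:dpw}
Let $\Psi$ be a holomorphic map from a Riemann surface to~$SL(2,\A)$ such that $(\Psi^{-1}d\Psi)^\sharp$ has entries in~$\lambda^{-1}\A_+$. Write $\Psi^\sharp=F\Psi_+$ and $F_j=D(\omega^j)F(\lambda_j)$. Then
\[
 \phi=(F_1F_0^{-1},F_2F_0^{-1}),\qquad\text{that is,}\qquad a_j=F_{j+2}F_{j+1}^{-1},
\]
is an almost complex map. It does not change if $\Psi$ is replaced by~$\Psi Z$ with $Z^\sharp$ positive. If $M$ is a unitary loop, replacing $\Psi$ by~$M\Psi$ replaces $F_j$ by~$M(\lambda_j)F_j$.
\end{lemma}
\begin{proof}
The form $F^{-1}dF=\Psi_+(\Psi^{-1}d\Psi)^\sharp\Psi_+^{-1}-d\Psi_+\Psi_+^{-1}$ has entries in~$\lambda^{-1}\A_+$, and its coefficient of~$\lambda^{-1}$ has type~$(1,0)$. As it is skew-Hermitian on the circle,
\begin{equation}\label{eq:frame}
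 F^{-1}dF=\lambda^{-1}\varphi\,dz+\vartheta-\lambda\varphi^*d\bar z
\end{equation}
with $\varphi$ and~$\vartheta$ independent of~$\lambda$. Hence $p^{-1}p_z=(\omega-1)F_0\varphi F_0^{-1}$ and $q^{-1}q_z=(\omega^2-1)F_0\varphi F_0^{-1}$, which gives~\eqref{eq:ac}. The other assertions follow from the uniqueness of the decomposition and from $\omega^{2j}=\lambda_j$.
\end{proof}

\begin{remark}
This is the correspondence of~\cite{bddv}, written so that it can be integrated. By~\eqref{eq:frame}, the map $\varepsilon=\sqrt3\,i\,\partial_\lambda F\,F^{-1}|_{\lambda=1}$ satisfies $\varepsilon_z=\omega\,p^{-1}p_z$. So $d\varepsilon$ is the rotated form~$p^{-1}dp$, and $\varepsilon$ is the associated solution of~\eqref{eq:H}. The holomorphic differential of~\cite{bddv}, which vanishes exactly when $\varepsilon$ is conformal, is a constant multiple of~$\tr\varphi^2\,dz^2$. On our chains of spheres its coefficient will be, up to a constant factor and a small error, a complex parameter~$\mu$. This parameter is what allows us to close the periods.
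\end{remark}

\begin{example}\label{ex:sphere}
Suppose that $\Psi$ does not depend on~$\lambda$. Write $\Psi=UZ$ with $U\in SU(2)$ and $Z$ lower triangular. Then $Z^\sharp$ is positive, so $F=U^\sharp$ and
\[
 a_0=a_1=a_2=UD(\omega)U^{-1}.
\]
This point depends only on $\zeta=\Psi_{12}/\Psi_{22}$, and it defines an embedding~$\phi_0$ of the Riemann sphere. If $|\zeta|=e^{-v}$, then $\alpha_j=-\frac12+\frac{\sqrt3}2\,i\tanh v$.
\end{example}

From now on we fix $n=g+1\geq2$, and all constants may depend on~$n$. We write $f\asymp h$ if $f/h$ lies between two positive constants, $f\sim h$ if $f/h\to1$, and $f\ll h$ if $f/h\to0$.

\section{A Fuchsian system with four poles}

Let $\sigma$ lie in a disc $|\sigma-\frac14|<\rho$, where $\rho\leq\frac1{200}$ is sufficiently small. Put
\[
 A=\begin{pmatrix}0&1\\ \sigma^2&0\end{pmatrix},\quad
 B=\begin{pmatrix}\frac14&-1\\ \frac1{16}-\frac1{4n^2}&-\frac14\end{pmatrix},\quad
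 E=\frac1{\sqrt{2\sigma}}\begin{pmatrix}\sigma&1\\-\sigma&1\end{pmatrix}.
\]
Then $EAE^{-1}=\operatorname{diag}(\sigma,-\sigma)$ and $E^{-1}\qk E=-\qi$. We start with the form
\[
 \xi^0=\Bigl(A+\frac w{w-1}B\Bigr)\frac{dw}w .
\]
Its residues at~$1$ and~$\infty$ have eigenvalues $\pm\frac1{2n}$ and~$\pm\frac14$.

Let $\xi$ be a trace-free form such that $\xi-\xi^0$ is holomorphic on $\frac12\leq|w|\leq\infty$, and let $\Psi$ solve $d\Psi=\Psi\xi$ with $\det\Psi=1$. At~$1$ and~$\infty$ we introduce a coordinate~$\tilde w$ on a branched cover and a gauge~$Z$, namely
\begin{equation}\label{eq:gauge}
\begin{aligned}
 w-1&=\tilde w^n, & Z&=\begin{pmatrix}1&0\\ \frac14-\frac1{2n}&1\end{pmatrix}D(\tilde w^{-1/2}),\\
 1/w&=\tilde w^2, & Z&=D(\tilde w^{1/2}).
\end{aligned}
\end{equation}
The constant matrix in the first line conjugates~$B$ to the upper triangular matrix with diagonal $(\frac1{2n},-\frac1{2n})$ and upper entry~$-1$. The residue at~$\infty$ is lower triangular with diagonal~$(-\frac14,\frac14)$. It follows that in both cases $Z^{-1}\xi Z+Z^{-1}dZ$, and hence~$\Psi Z$, is holomorphic at $\tilde w=0$. For $\xi=\xi^0$ the upper right entry of this form does not vanish there.

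Take $w=\frac12$ as base point. Let $M_0$ be the monodromy of~$\Psi$ along the circle $|w|=\frac12$. Let $M_\infty$ and~$M_1$ be the monodromies along fixed simple loops around~$\infty$ and~$1$ with $M_0M_\infty M_1=1$. We say that $\Psi$ is \emph{normalized with exponent}~$\tilde\sigma$, where $\tilde\sigma$ is close to~$\frac14$, if
\begin{equation}\label{eq:normal}
 M_0=D(e^{2\pi i\tilde\sigma}),\qquad M_\infty=-c\,\qi+\sqrt{1-c^2}\,\qj,\qquad c=\frac{\cos(\pi/n)}{\sin2\pi\tilde\sigma}.
\end{equation}
We always have $\tr M_\infty=0$ and $\tr M_0M_\infty=2\cos(\pi/n)$. So if $M_0$ has the form~\eqref{eq:normal}, then $M_\infty$ has the required diagonal. As $1-c^2\neq0$, we can then normalize~$\Psi$ by a diagonal left factor.

For $\tilde\sigma=\frac14$ we have $M_0=\qi$ and $M_0M_\infty=e^{\pi\qk/n}$. The images of these elements in~$SO(3)$ generate a dihedral group~$\Gamma$ of order~$2n$.

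\begin{lemma}\label{lem:hyper}
The system $d\Psi=\Psi\xi^0$ has a normalized solution
\[
 \Psi^0_\sigma=D(\gamma w^\sigma)\,E\,S(w)
\]
with exponent~$\sigma$. Here $\gamma=\gamma(\sigma)\neq0$ and $S$ are holomorphic in~$\sigma$, $S$ is holomorphic for $|w|<1$, and $S(0)=1$. For $\sigma=\frac14$ the function $\zeta=\Psi^0_{12}/\Psi^0_{22}$ is an isomorphism from the branched $\Gamma$-covering of the $w$-sphere defined by the monodromy onto the Riemann sphere.
\end{lemma}
\begin{proof}
Since $2\sigma\notin\Z$, the method of Frobenius gives a solution~$w^AS(w)$. Now $Ew^A=D(w^\sigma)E$, and we normalize as above. For $\sigma=\frac14$ the function~$\zeta$ is single-valued on the covering. It is unbranched wherever the system is regular with non-zero upper right entry, and it is not affected by lower triangular gauges. As $\xi^0_{12}=dw/(w(1-w))$, this covers all points with $w\neq0$, by~\eqref{eq:gauge}. Near $w=0$ we have $\zeta=\gamma^2w^{1/2}(1+O(w))$. Hence $\zeta$ is an unbranched covering of the sphere.
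\end{proof}

Next we attach a second copy of this system at $w=0$. Let $\frac12<|s|<2$, and let $Q=e^{\ell_0}$ be small, with $|\im\ell_0|<|\re\ell_0|$. Define
\begin{equation}\label{eq:xi}
 C=E^{-1}D\bigl(s\gamma^{-2}e^{-\sigma\ell_0}\bigr)\qk E,\qquad
 \xi=\xi^0+\frac Q{w-Q}\,CBC^{-1}\frac{dw}w .
\end{equation}
We have $C^2=-1$ and $CAC^{-1}=-A$. Therefore the involution $\iota(w)=Q/w$ satisfies $\iota^*\xi=C\xi C^{-1}$. In terms of $\ell=\log w$, every solution on the annulus $|Q|<|w|<1$ thus satisfies
\begin{equation}\label{eq:K}
 \Psi(\ell_0-\ell)=K\Psi(\ell)C^{-1}
\end{equation}
for a constant matrix~$K$. Let $\mathcal R$ be the set of all~$\ell$ with $\re\ell\leq-\log2$ which lie within a fixed, arbitrarily large, distance of the segment $[0,\ell_0/2]$.

\begin{lemma}\label{lem:monodromy}
The system $d\Psi=\Psi\xi$ has a normalized solution, holomorphic in $(\sigma,s,\ell_0)$, for which $K=D(\tilde s)\qk$ and
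\[
 \tilde\sigma=\sigma+O(|Q|^{0.48}),\qquad \tilde s=s+O(|Q|^{0.24}),\qquad
 \Psi=\bigl(1+O(|Q|^{0.24})\bigr)\Psi^0_\sigma .
\]
The last estimate holds on~$\mathcal R$ and on compact subsets of the universal cover of $\C\setminus\{0,1\}$.
\end{lemma}
\begin{proof}
Since $\rho\leq\frac1{200}$, we have on~$\mathcal R$
\begin{equation}\label{eq:powers}
 |e^{\sigma\ell}|^{\pm1}=O(|w|^{-0.26}),\qquad |e^{\sigma(\ell-\ell_0)}|^{\pm1}=O(|w/Q|^{0.26}).
\end{equation}
The first bound gives $\Psi^0_\sigma=(1+O(|w|^{0.48}))D(\gamma e^{\sigma\ell})E$. The second then gives $\Psi^0_\sigma C=O(|w/Q|^{0.26})$.

Let $G\Psi^0_\sigma$ be the solution with $G=1$ at the base point. Then
\[
 G^{-1}dG=\Psi_\sigma^0(\xi-\xi^0)(\Psi_\sigma^0)^{-1}=O(|Q/w|^{0.48})\,d\ell .
\]
Hence $G-1$ is $O(|Q|^{0.24})$ on~$\mathcal R$, and likewise $O(|Q|^{0.48})$ on compact sets. So $M_0$ and~$M_\infty$ differ by~$O(|Q|^{0.48})$ from the monodromies of~$\Psi^0_\sigma$. The eigenvalues of~$M_0$ are close to~$\pm i$. We can therefore diagonalize~$M_0$, and then normalize, by a left factor $1+O(|Q|^{0.48})$ which is holomorphic in the parameters.

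Replacing $\ell$ by $\ell+2\pi i$ in~\eqref{eq:K} gives $KM_0=M_0^{-1}K$, so $K$ is off-diagonal. Finally, at $\ell=\ell_0/2$ equation~\eqref{eq:K} reads $K=\Psi C\Psi^{-1}=D(s)\qk+O(|Q|^{0.24})$.
\end{proof}

\section{Closed almost complex surfaces in $\nks$}

We now let $\sigma$ and~$s$ depend on~$\lambda$. For small $\mu\in\C$ define $\sigma_\mu$, close to~$\frac14$, by
\[
 16\,\sigma_\mu^2=1+\mu(\lambda^{-2}-\lambda)+\bar\mu(\lambda^2-\lambda^{-1}).
\]
This function is real on the circle and equals~$\frac14$ at the points~$\lambda_j$. Let $N$ be a large multiple of~$12$ and put
\[
 \tau_N=\frac{2\pi}{3N\log N}.
\]
All asymptotic statements refer to $N\to\infty$.

\begin{proposition}\label{prop:solve}
For large~$N$ there exist $\mu,\ell_0\in\C$ and $\sigma,s\in\A$ such that Lemma~\ref{lem:monodromy} applies at every point of the circle and the following hold.
\begin{enumerate}
\item The form $\xi^\sharp$ has entries in~$\lambda^{-1}\A_+$, and $C^\sharp$ is positive.
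\item On the circle, $\tilde\sigma$ is real and $|\tilde s|=1$.
\item $\tilde\sigma(\lambda_j)=\frac14$ for all~$j$, $\tilde s(\lambda_0)=1$ and $\tilde s(\lambda_1)=\tilde s(\lambda_2)=-1$.
\item $\mu\sim i\tau_N$, $\log|Q|\sim-2N\log N$ and $\|\sigma-\sigma_\mu\|=O(|Q|^{0.47})$. Moreover $\|s\|$ is bounded by a power of~$N$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1: data satisfying (1).} Let $\sigma^2\in\lambda^{-2}\A_+$ be close to~$\frac1{16}$. We can write
\[
 \lambda^2\sigma^2=\bigl((\lambda-b_1)^2+b_2\bigr)f^2,
\]
where $(b_1,b_2,f)\in\C^2\times\A_+$ is close to $(0,0,\frac14)$ and depends holomorphically on~$\sigma^2$. This follows from the inverse function theorem, since the differential of the right hand side at that point is the isomorphism $\frac1{16}(db_2-2\lambda\,db_1)+\frac12\lambda^2df$. Suppose that $b_2$ lies in the upper half plane. Given $\psi\in\A_+$, put $\ell_0=\psi(0)$ and
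\begin{gather*}
 R=2\log\gamma(\sigma)+N\log\frac{\lambda-b_1+\lambda\sigma/f}{2\lambda}+\frac N2\log\frac4{b_2},\\
 \chi=R+\sigma\psi,\qquad s=\lambda^Ne^\chi .
\end{gather*}
The argument of the second logarithm is close to~$1$. The matrix $(\lambda-b_1+\lambda A/f)/\sqrt{-b_2}$ has determinant~$1$ and is diagonalized by~$E$. Hence~\eqref{eq:xi} becomes
\[
 C=-\Bigl(\frac{\lambda-b_1+\lambda A/f}{\sqrt{-b_2}}\Bigr)^{N}\exp\bigl((\psi-\psi(0))A\bigr)\,\qi .
\]
The entries of $\lambda A^\sharp$ and~$\lambda B^\sharp$ lie in~$\A_+$, so (1) holds.

\textbf{Step 2: a linear problem.} Let $|\mu-i\tau_N|\leq\tau_N/2$, and let $x=(x_1,x_2)\in\A^2$ satisfy $\|x\|\leq N^{-3}$. There is a bounded real linear map $\mathcal L\colon\A\to\lambda^{-1}\A_+$ such that $x_1+\mathcal Lx_1$ is real and vanishes at the~$\lambda_j$. Indeed, first add an element of~$\A_+$ with imaginary part~$-\im x_1$, and then subtract the real trigonometric polynomial of degree one which interpolates the result at the~$\lambda_j$. Set
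\[
 \sigma^2=\sigma_\mu^2+\mathcal Lx_1,\qquad \hat\sigma^2=\sigma^2+x_1 .
\]
Then $\hat\sigma$ is real and $\hat\sigma(\lambda_j)=\frac14$. Also $b_2=\mu+O(\tau_N^2)$, so Step~1 applies, and $R=R_0+O(N\tau_N)$ in~$\A$ for a constant~$R_0$ with
\[
 \re R_0\sim\tfrac12N\log N,\qquad \im R_0=O(N).
\]
Note that $N\tau_N\to0$ and $\tau_N\re R_0\to\pi/3$.

An element of~$\A_+$ can be prescribed by its real part, up to an imaginary constant. So there is a unique $\psi\in\A_+$ such that
\[
 \hat\chi=R+\hat\sigma\psi+x_2
\]
is purely imaginary on the circle and vanishes at $\lambda=1$. From $1/\hat\sigma=4-4\re(\bar\mu\lambda^2-\mu\lambda)+O(\tau_N^2)$ we get
\[
 \psi=-4(\re R_0)(1-\bar\mu\lambda^2+\mu\lambda)+i\psi_0+o(1),
\]
where $\psi_0=O(N)$ is a real constant. Consequently $\re\ell_0\sim-2N\log N$, $\im\ell_0=O(N)$ and $\re\chi=o(1)$, so that Lemma~\ref{lem:monodromy} applies. Since $\lambda_j^2=\bar\lambda_j$, we also find
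\begin{equation}\label{eq:period}
 \hat\chi(\lambda_j)=\frac{2\pi i}{3}\,\im\Bigl(\frac\mu{\tau_N}(1-\lambda_j)\Bigr)+o(1),
\end{equation}
uniformly in $\mu$ and~$x$.

\textbf{Step 3: a contraction.} Consider the equation
\begin{equation}\label{eq:fixed}
 x=\bigl(\tilde\sigma^2-\sigma^2,\ \log(\tilde s/s)-(\tilde\sigma-\sigma)\psi\bigr).
\end{equation}
The norms of $\sigma$, $\psi$ and~$s$, and their Lipschitz constants with respect to~$x$, are bounded by a fixed power of~$N$. For~$s$ this uses that $\re\chi$ is bounded. By Lemma~\ref{lem:monodromy} and Cauchy's estimates, the functions $\tilde\sigma-\sigma$ and $\log(\tilde s/s)$ of $(\sigma,s,\ell_0)$ are $O(|Q|^{0.48})$ and $O(|Q|^{0.24})$ respectively, together with their first two derivatives. Now $|Q|=N^{-2N+o(N)}$. So the right hand side of~\eqref{eq:fixed} has norm and Lipschitz constant at most~$e^{-N}$.

Hence \eqref{eq:fixed} has a unique solution in our ball. It depends continuously on~$\mu$ and satisfies $\|x_1\|=O(|Q|^{0.47})$. For this solution $\tilde\sigma=\hat\sigma$ and $\tilde s=\lambda^Ne^{\hat\chi}$. This gives~(2), as well as $\tilde\sigma(\lambda_j)=\frac14$ and $\tilde s(1)=1$.

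\textbf{Step 4: the periods.} By~\eqref{eq:period}, the continuous map $\mu/\tau_N\mapsto-i(\hat\chi(\lambda_1),\hat\chi(\lambda_2))$ converges uniformly on a disc around~$i$. The limit is a real linear isomorphism $\C\to\mathbb R^2$ which sends~$i$ to~$(\pi,\pi)$. By Brouwer's theorem there is a $\mu\sim i\tau_N$ with $\hat\chi(\lambda_1)=\hat\chi(\lambda_2)=i\pi$. As $\lambda_j^N=1$, this proves (3) and~(4).
\end{proof}

\begin{theorem}\label{thm:closed}
The data of Proposition~\ref{prop:solve} define an almost complex map $\phi\colon\Sigma\to\nks$, where $\Sigma$ is a connected $\Gamma$-covering of the $w$-sphere of genus~$g$. The map~$\phi$ is $\Gamma$-equivariant. The involution~$\iota$ has a lift to~$\Sigma$ which fixes the point $\ell=\ell_0/2$ and satisfies
\begin{equation}\label{eq:iota}
 (a_0,a_1,a_2)\circ\iota=\qk\,(a_0,-a_1,-a_2)\,\qk^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
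Apply Lemma~\ref{lem:dpw} to the normalized solution on the universal cover of $\C\setminus\{0,Q,1\}$. By~\eqref{eq:K}, the monodromy group is generated by $M_1$, $M_\infty$ and their conjugates under~$K$. By~(2) and~\eqref{eq:normal}, these loops and~$K$ are unitary.

By~(3) we have $K(\lambda_j)=\pm\qk$, so the monodromy representation is the same at all three points~$\lambda_j$. Its image in~$SO(3)$ is~$\Gamma$, because the half turn about~$\qk$ centralizes~$\Gamma$. Hence $\phi$ is single-valued and equivariant on the corresponding covering. Since $C^\sharp$ is positive, \eqref{eq:K} gives~\eqref{eq:iota}.

The compactified covering~$\Sigma$ has branching order~$n$ over $1$ and~$Q$, and order~$2$ over $0$ and~$\infty$. Its Euler characteristic is $4-2n=2-2g$. The gauges~\eqref{eq:gauge} have $Z^\sharp$ positive, so $\phi$ extends smoothly to the points over $1$ and~$\infty$. By~\eqref{eq:iota} it extends to the points over $Q$ and~$0$ as well.
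\end{proof}

By Lemma~\ref{lem:hyper}, the half $\Sigma^+=\{|w|\geq|Q|^{1/2}\}$ of~$\Sigma$ is the $\zeta$-sphere with $n$ small discs removed. These surround the points of the $\Gamma$-orbit of $\zeta=0$, which we call the punctures. Let $\T^+$ be the set of points of~$\Sigma^+$ for which $\zeta=0$ is a nearest puncture in the round metric, and let $\T=\T^+\cup\iota\T^+$. Then $\Sigma$ is the union of the $n$ \emph{tubes} $h\T$, $h\in\Gamma$. Different tubes have different \emph{axes}~$h\qi\in S^2$.

On~$\T^+$ we have $|\zeta|\leq1$, and we write $\zeta=e^{iz}$, $z=u+iv$. Let $V$ be the value of~$v$ at the point $\ell=\ell_0/2$, and put $\tau=\im\mu$. Then
\begin{equation}\label{eq:V}
 \tau\sim\tau_N,\qquad \re\mu=o(\tau),\qquad V=-\tfrac14\log|Q|+O(1)\sim\frac\pi{3\tau}.
\end{equation}

\section{Rotational almost complex surfaces}

The model for a tube is the almost complex map~$m$ which Lemma~\ref{lem:dpw} associates to~$\Psi^1_{\sigma_\mu}$, where
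\[
 \Psi^1_\sigma=D\bigl(\gamma_1(\sigma)e^{2i\sigma z}\bigr)E,\qquad \gamma_1(\sigma)=\gamma(\sigma)\,\gamma(\tfrac14)^{-4\sigma}.
\]
The lemma applies because $(\Psi^1_\sigma)^{-1}d\Psi^1_\sigma=2iA\,dz$. As $\sigma_\mu$ is real, we can choose the unitary factor in the form $F(u,v)=D(e^{2i\sigma_\mu u})F(0,v)$. So the components of~$m$ are
\[
 a_j=\alpha_j(v)+e^{iu}\beta_j(v)\qj ,
\]
and $m$ is invariant under the rotations about~$\qi$. After multiplying~$F$ on the right by an $SU(2)$-valued function of~$v$, we have in the notation of~\eqref{eq:frame}
\begin{equation}\label{eq:modelframe}
 F^{-1}F_u=2\sigma_\mu F^{-1}\qi F=\lambda^{-1}\varphi+\vartheta(\partial_u)-\lambda\varphi^*,\qquad
 F^{-1}F_v=i(\lambda^{-1}\varphi+\lambda\varphi^*).
\end{equation}
The first matrix is uniformly bounded on the circle. Hence both are bounded in~$\A$, and $\|F\|=O(1+|z|)$.

\begin{lemma}\label{lem:approx}
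On compact subsets of the punctured $\zeta$-sphere, $\phi=\phi_0+O(\tau)$ in~$C^1$. On~$\T$, for $0\leq v\leq V+O(1)$, the difference $\phi-m$ and its first derivatives with respect to $u$ and~$v$ are~$O(\delta)$, where
\[
 \delta=\delta(v)=\tau e^{-0.9v}+e^{-N}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:monodromy}, Cauchy's estimates and Proposition~\ref{prop:solve}(4), we have $\Psi=(1+O(|Q|^{0.2}))\Psi^0_\sigma$ in~$\A$. On compact sets this is $\Psi^0_{1/4}+O(\tau)$. After applying the gauges~\eqref{eq:gauge}, the estimate extends over $w=1$ and $w=\infty$ by the maximum principle. Example~\ref{ex:sphere} now gives the first assertion. For bounded~$v$ we also have $m=\phi_0+O(\tau)$, so we may assume that $v$ is large.

Write $iz=2\log\gamma(\frac14)+\ell/2+k(w)$, with $k$ holomorphic and $k(0)=0$. By periodicity in~$u$ we may take $\ell\in\mathcal R$, so that $|z|=O(v)$. The matrix
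\[
 Z_\sigma=(\Psi^1_\sigma)^{-1}\Psi^0_\sigma=E^{-1}D(e^{-2\sigma k(w)})ES(w)
\]
is holomorphic near $w=0$ and equals~$1$ there. By the definition of~$\zeta$, the second columns of $\Psi^0_{1/4}$ and~$\Psi^1_{1/4}$ are proportional. So $Z_{1/4}$ is lower triangular and $Z_{1/4}^\sharp$ is positive.

The matrix $\Psi^1_\sigma(Z_\sigma Z_{1/4}^{-1}-1)(\Psi^1_\sigma)^{-1}$ is holomorphic in~$\sigma$ and vanishes at $\sigma=\frac14$. By~\eqref{eq:powers} it is $O(|w|^{0.48})$. Its composition with $\sigma(\lambda)$ therefore has norm $O(\tau e^{-0.96v})$. Furthermore \eqref{eq:powers} and $\|\sigma-\sigma_\mu\|=O(|Q|^{0.47})$ give $\Psi^1_\sigma(\Psi^1_{\sigma_\mu})^{-1}=1+O(|Q|^{0.2})$ in~$\A$. Altogether
\[
 \Psi=G\,\Psi^1_{\sigma_\mu}Z_{1/4},\qquad \|G-1\|+\|G_z\|=O(\tau e^{-0.96v}+|Q|^{0.2}).
\]
The unitary factor of~$\Psi^\sharp$ is thus $F$ times the unitary factor of~$F^{-1}G^\sharp F$. The latter is $1+O(\delta)$ in~$C^1$, because $F$ and~$dF$ have norm~$O(v)$.
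\end{proof}

We now study~$m$ itself. A dot denotes differentiation with respect to~$v$.

\begin{lemma}\label{lem:ode}
The complex parts of~$m$ satisfy
\begin{equation}\label{eq:ode}
 \dot\alpha_j=\frac{2i}{\sqrt3}\bigl(\bar\alpha_{j+1}\bar\alpha_{j+2}-\alpha_j\bigr).
\end{equation}
With $y=\frac13\sum|\alpha_j|^2$ and $c_j=\frac32\re(\mu\omega^{-j})$ we have
\begin{equation}\label{eq:y}
 |\alpha_j|^2=y+c_j,\qquad \alpha_0\alpha_1\alpha_2=\frac{3y-1}2+\frac{\sqrt3}4\,i\dot y .
\end{equation}
The values $\alpha_j(0)$ are smooth functions of~$\mu$, equal to~$-\frac12$ for $\mu=0$. Replacing $\mu$ by~$\bar\mu$ fixes~$\alpha_0(0)$ and interchanges $\alpha_1(0)$ and~$\alpha_2(0)$.
\end{lemma}
\begin{proof}
Let $f_j$ be the first row of~$F_j$ and $\Pi_j=f_j^*f_j$. Then $\alpha_j=f_{j+2}f_{j+1}^*$ and $F_j^{-1}\partial_uF_j=i(\Pi_j-\frac12)$. Evaluating~\eqref{eq:modelframe} at the~$\lambda_j$ gives
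\[
 \varphi=\frac i3\sum_j\omega^{-j}\Pi_j,\qquad \dot f_j=\frac i{\sqrt3}f_j(\Pi_{j+1}-\Pi_{j-1}).
\]
The second formula implies~\eqref{eq:ode}. The first gives $\tr\varphi^2=-\frac29\sum\omega^j|\alpha_j|^2$. On the other hand, $\tr(F^{-1}F_u)^2=-8\sigma_\mu^2$ shows that $\tr\varphi^2=-\mu/2$. This proves the first equation of~\eqref{eq:y}. The real part of the second says that the Gram determinant of $f_0,f_1,f_2\in\C^2$ vanishes. Its imaginary part follows from~\eqref{eq:ode}.

Smoothness in~$\mu$ comes from the Iwasawa decomposition, and $m=\phi_0$ for $\mu=0$. As $\gamma_1(\frac14)=1$, replacing $\gamma_1(\sigma_\mu)$ by its absolute value does not change~$m$. After this replacement $\Psi^1_{\sigma_\mu}$ is real at $z=0$, and $\sigma_{\bar\mu}(\lambda)=\sigma_\mu(\bar\lambda)$. So passing to~$\bar\mu$ replaces $F(\lambda)$ by~$\overline{F(\bar\lambda)}$ at $z=0$. This replaces $F_j$ by~$\overline{F_{-j}}$, and hence $\alpha_j$ by~$\alpha_{-j}$.
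\end{proof}

We put
\[
 \alpha=\alpha_0=X+iY,\qquad r=\sqrt{1-y}.
\]
Since $\sum|\beta_j|^2=3r^2$ and $m$ is conformal, $|m_u|=|m_v|\asymp r$. Equation~\eqref{eq:y} gives $3y-1\geq-2y^{3/2}$, so $y\geq\frac14$. We can therefore define continuous complex functions $\Theta$ and~$\Xi$, both of size~$O(\tau)$ at $v=0$, by
\[
 \alpha_1=\alpha\,e^{\Xi-i\Theta},\qquad \alpha_2=\alpha\,e^{\Xi+i\Theta}.
\]
We put $t=\re\Theta$. The next lemma says that $\alpha$ circulates around the triangle with vertices $1$, $\omega$ and~$\bar\omega$, while $t$ drifts slowly from~$0$ to~$\pi/2$. Each side that is traversed corresponds to one sphere of the chain.

\begin{lemma}\label{lem:est}
For $0\leq v\leq V+O(1)$ the following hold.
\begin{enumerate}
\item The function $y$ has period $L=\log(1/\tau)+O(1)$. It is monotone between its minima, which lie at $L\Z+o(1)$, and its maxima, which lie halfway between them. If $d$ is the distance from~$v$ to~$L\Z$, then $r\asymp e^{-d}$. Moreover $\tau=O(r^2)$ and $\dot y=O(r^2)$, and $|\dot y|\sim2r^2$ if $\tau\ll r^2\ll1$.
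\item We have $\im\Theta=\frac14\log\frac{y+c_1}{y+c_2}=O(\tau)$, $\dot\Theta=\frac32\tau(1+O(r^2))$ and $t(V)=\frac\pi2+O(e^{-N})$. For $v\leq v'$,
\[
 t(v')-t(v)=\bigl(\tfrac32+o(1)\bigr)\tau(v'-v)+O(\tau).
\]
\item We have $c_0=O(\tau^2)$, $\dot\Xi=O(\tau^2)$ and $\Xi=O(\tau^2(1+v))=O(\tau)$. Furthermore
\begin{equation}\label{eq:cubic}
 (1+2X)\bigl((1-X)^2-3Y^2\bigr)=O(\tau^2(1+v)).
\end{equation}
\item On a sequence of intervals of bounded length, $\alpha$ subconverges either to a vertex of the triangle, or to a motion with non-zero speed along one open side. The first case occurs exactly when $r\to0$.
\item Let $v\leq1.2L$. If $v$ is bounded, the limit of~$\alpha$ lies on the open side~$(\bar\omega,\omega)$. If $v\to\infty$ and $L-v\to\infty$, it is~$\omega$. If $v-L$ is bounded, it lies on the open side~$(\omega,1)$. If $v-L\to\infty$, it is~$1$.
\end{enumerate}
\end{lemma}
\begin{proof}
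Taking absolute values in~\eqref{eq:y} gives
\[
 \tfrac3{16}\dot y^2=(1-y)^2\bigl(y-\tfrac14\bigr)-\tfrac{27}{16}|\mu|^2y+c_0c_1c_2 .
\]
The roots of this cubic are $\frac14+O(\tau^2)$ and $y_\pm=1\pm\frac32|\mu|+O(\tau^2)$. Near $v=0$ the function~$y$ is close to $\frac14+\frac34\tanh^2v$, so it oscillates between the two smaller roots. For $y\geq\frac12$ we have
\[
 |\dot y|=2\sqrt{(y_--y)(y_+-y)}\,\bigl(1+O(r^2)\bigr),
\]
where the last factor is bounded below. Integration shows that the time from a minimum to the level $1-r^2$ is $\log(1/r)+O(1)$. This proves~(1). In particular,
\begin{equation}\label{eq:int}
 \int_v^{v'}r^2=O\bigl(1+(v'-v)/L\bigr).
\end{equation}

Let $\theta_j=\arg\alpha_j$ and $\kappa=(3y-1)/(2y^2)=1+O(r^2)$. By \eqref{eq:ode} and~\eqref{eq:y},
\begin{equation}\label{eq:theta}
 \dot\theta_j=\frac2{\sqrt3}\Bigl(\frac{3y-1}{2(y+c_j)}-1\Bigr)=-\frac{r^2}{\sqrt3\,y}-\frac2{\sqrt3}\,\kappa c_j+O(\tau^2).
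\end{equation}
Hence
\[
 \dot t=\tfrac32\tau\kappa+O(\tau^2),\qquad \im\dot\Xi=\sqrt3\,\kappa c_0+O(\tau^2).
\]
By \eqref{eq:V} and~\eqref{eq:int}, $t(V)\to\pi/2$ and $\im\Xi(V)\to0$. At the fixed point of~$\iota$, equation~\eqref{eq:iota} and Lemma~\ref{lem:approx} show that $\alpha_0(V)$ is real and that $\alpha_1(V)$, $\alpha_2(V)$ are imaginary, up to~$O(e^{-N})$. So both limits are attained up to~$O(e^{-N})$. Together with~\eqref{eq:y} and~\eqref{eq:int} this proves~(2).

Integrating $\im\dot\Xi$ over $[0,V]$ now gives $c_0V=O(\tau)$. Thus $c_0=\frac32\re\mu=O(\tau^2)$. By the last part of Lemma~\ref{lem:ode}, $\Xi(0)$ is even in~$\im\mu$, so $\Xi(0)=O(\tau^2)$. Since $4\re\Xi=\log\bigl((y+c_1)(y+c_2)(y+c_0)^{-2}\bigr)$, we also get $\dot\Xi=O(\tau^2)$. The left hand side of~\eqref{eq:cubic} equals $1-3|\alpha|^2+2\re\alpha^3$, so \eqref{eq:cubic} follows from~\eqref{eq:y}. This proves~(3).

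In the closed unit disc the left hand side of~\eqref{eq:cubic} vanishes exactly on the triangle. By~(3), every limit of~$\alpha$ solves $\dot\alpha=\frac{2i}{\sqrt3}(\bar\alpha^2-\alpha)$, whose rest points on the triangle are the vertices. This gives~(4).

Finally, near each minimum $y$ converges to the profile of Example~\ref{ex:sphere}. Along that profile $\theta_0$ decreases by~$\pi/3$ on either side of the minimum. Now (5) follows by integrating~\eqref{eq:theta}, using $r\asymp e^{-d}$ and dominated convergence.
\end{proof}

\section{Embeddedness}

We first treat short pieces of a tube.

\begin{lemma}\label{lem:window}
For large~$N$ the map~$\phi$ is an immersion. If $v_*\to\infty$ with $v_*\leq V+O(1)$, and $b>0$ is fixed, then for large~$N$ it is injective on the annulus $|v-v_*|\leq b$ in~$\T$.
\end{lemma}
\begin{proof}
We have $|m_u|\asymp r$ and $\delta=O(\tau)\ll r$. So Lemma~\ref{lem:approx} and the symmetries show that $\phi$ is an immersion. For injectivity we may pass to a subsequence. If $r(v_*)$ has a positive limit, then by Lemma~\ref{lem:est}(4) the component $a_0$ of~$\phi$ converges in~$C^1$ to an embedding of the annulus.

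If $r(v_*)\to0$, we rescale by the factor~$1/r(v_*)$ around a fixed point of the circle action nearest to~$m(0,v_*)$. The fields $m_u$ and $m_v=Jm_u$ are restrictions of smooth vector fields on~$\nks$ which vanish at the fixed points. So the rescaled maps~$m$, and with them the rescaled maps~$\phi$, subconverge in~$C^1$ to $z\mapsto e^{zH}W$. Here $H$ is the complex linear generator of the circle action on a tangent space, and $HW\neq0$. The eigenvalues of~$H$ lie in $\{0,\pm i\}$, so the limit is again an embedding of the annulus.
\end{proof}

To compare distant points we label all points of~$\Sigma$. A point $P\in\T^+$ carries its value of~$v$, the model point~$m(P)$ and the numbers $\alpha$, $t$ and~$r$. The point~$\iota P$ carries $2V-v$, the image of~$m(P)$ under the isometry in~\eqref{eq:iota}, and the numbers $\bar\alpha$, $\pi-t$ and~$r$. For $v=V+O(1)$ the two descriptions agree up to~$O(e^{-N})$. A point of another tube carries the labels of a corresponding point of~$\T$.

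By Lemma~\ref{lem:est}, on the whole tube we have $\alpha_1=\alpha e^{-it}+O(\tau)$ and $\alpha_2=\alpha e^{it}+O(\tau)$. The formula for $t(v')-t(v)$ holds on $[0,2V]$. In particular, two points whose values of~$t$ differ by~$O(\tau)$ have values of~$v$ at bounded distance.

The functions
\[
 I_0=\re a_0,\qquad I_\pm=\tfrac12\re(a_1\pm a_2)
\]
are invariant under~$SO(3)$. At the model points of~$\T^+$ they are
\begin{equation}\label{eq:Iexact}
 I_0=X,\qquad I_+=\re(\alpha e^\Xi\cos\Theta),\qquad I_-=\im(\alpha e^\Xi\sin\Theta).
\end{equation}
Since $\Xi=O(\tau^2+\tau|\sin t|)$, it follows that at all model points
\begin{equation}\label{eq:I}
 I_0=X,\qquad I_+=X\cos t+O(\tau^2+\tau|\sin t|),\qquad I_-=Y\sin t+O(\tau).
\end{equation}

\begin{lemma}\label{lem:axis}
Consider a sequence of model points. If $1+2X=O(\tau)$, then the $\qi$-component of~$a_1a_0^{-1}$ is $-\sin t+O(\tau)$. If $\alpha$ converges to a point of the open side~$(\bar\omega,\omega)$, then $1+2X=O(\tau)$ and $a_1a_0^{-1}=e^{-t\qi}+O(\tau)$.
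\end{lemma}
\begin{proof}
By~\eqref{eq:beta},
\[
 \beta_1\bar\beta_0=e^{-it}(\alpha^2-\bar\alpha)+O(\tau)=e^{-it}\bigl(|\beta_0|^2+(1+2X)(\alpha-1)\bigr)+O(\tau).
\]
The complex part of~$a_1a_0^{-1}$ is $\alpha_1\bar\alpha_0+\beta_1\bar\beta_0$, which gives the first assertion. In the second situation \eqref{eq:cubic} gives $1+2X=O(\tau)$, and $|\beta_0|$ is bounded below. Hence $\beta_1=e^{-it}\beta_0+O(\tau)$.
\end{proof}

\begin{theorem}\label{thm:embedded}
For large~$N$ the map $\phi\colon\Sigma\to\nks$ is an embedding.
\end{theorem}
\begin{proof}
Suppose that $\phi(P)=\phi(P')$ with $P\neq P'$ for arbitrarily large~$N$. Primes denote the labels of~$P'$, and we pass to subsequences freely. Using the symmetries, and interchanging the two points if necessary, we may assume that
\[
 P\in\T^+,\qquad P'\in h\T,\qquad v\leq v'\leq2V-v,
\]
with $h\in\Gamma$ fixed. Let $\qe=h\qi$ and $\delta=\delta(v)$. By Lemma~\ref{lem:approx} the two model points satisfy
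\begin{equation}\label{eq:double}
 m=h\,m'+O(\delta).
\end{equation}
In particular their invariants $I_0$ and~$I_\pm$ agree up to~$O(\delta)$. As $\phi_0$ is an embedding, Lemma~\ref{lem:approx} also shows that $v'\to\infty$. Hence $t'\gg\tau$.

We claim that $\qe\neq\pm\qi$. Otherwise the complex parts in~\eqref{eq:double} give $e^{it}=e^{\pm it'}+O(\tau)$. With the minus sign we get $t+t'=O(\tau)$, which contradicts $t'\gg\tau$. With the plus sign both points lie on~$\T$ and $v'-v$ is bounded, which contradicts Lemma~\ref{lem:window}.

Let $X_\infty\in[-\frac12,1]$ be the common limit of $X$ and~$X'$. If $X_\infty\neq0$, then \eqref{eq:I} gives
\begin{equation}\label{eq:cos}
 \cos t-\cos t'=O\bigl(\delta+\tau^2+\tau|\sin t|+\tau|\sin t'|\bigr).
\end{equation}
If moreover $v\geq1.2L$, then $\delta=O(\tau^{2.08})$ and $\sin t,\sin t'\gg\tau$. Dividing \eqref{eq:cos} by $\sin t+\sin t'$ gives $\tan\frac12(t'-t)=O(\tau)$. Thus
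\begin{equation}\label{eq:bounded}
 v'-v\ \text{ is bounded if }\ X_\infty\neq0\ \text{ and }\ v\geq1.2L .
\end{equation}
There are three cases.

\medskip
\textbf{Case 1: $X_\infty=-\frac12$.} The limits of $\alpha$ and~$\alpha'$ lie on the closed side~$[\bar\omega,\omega]$. They are not both vertices, for then the limit of~$\im a_0$ would be a non-zero vector parallel to both $\qi$ and~$\qe$. If neither is a vertex, Lemma~\ref{lem:axis} gives $e^{-t\qi}=e^{-t'\qe}+O(\tau)$. This forces $t,t'=O(\tau)$, a contradiction.

So exactly one limit is a vertex. By \eqref{eq:bounded} and Lemma~\ref{lem:est}(4) we have $v\leq1.2L$. Hence $t\to0$, and $t'\to0$ by~\eqref{eq:cos}. By Lemma~\ref{lem:axis} and $X=X'+O(\tau)$, both $1+2X$ and $1+2X'$ are~$O(\tau)$.

Suppose that $\alpha'$ tends to a vertex. Then $v$ is bounded by Lemma~\ref{lem:est}(5), so $t=O(\tau)$ and $a_1a_0^{-1}=1+O(\tau)$. The $\qe$-component of this quaternion is $-\sin t'+O(\tau)$, which contradicts $t'\gg\tau$.

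Suppose that $\alpha$ tends to a vertex. By Lemma~\ref{lem:est}(5) this vertex is~$\omega$, and both $v$ and $L-v$ tend to infinity. Lemma~\ref{lem:axis} gives
\[
 a_1a_0^{-1}=e^{-t'\qe}+O(\tau),\qquad \sin t=(\qe\cdot\qi)\sin t'+O(\tau).
\]
As $t\gg\tau$, it follows that $\qe\cdot\qi>0$ and $v'\asymp v$. Since $r'$ is bounded below, $v'$ lies at bounded distance from a positive multiple of~$L$. Therefore $v\asymp v'\asymp L$, and at~$P$ we have $\beta_1-\beta_0=O(\tau L)$.

Now $|\beta_0|^2-|\beta_1|^2=c_1-c_0\asymp\tau$, so $1/r=O(L)$. By Lemma~\ref{lem:est}(1) this means that $L-v=O(\log L)$, and hence $\dot y<0$. By \eqref{eq:beta} and~\eqref{eq:y}, the imaginary part of $\alpha_2\beta_1\bar\beta_0$ is $\frac{\sqrt3}4\dot y<0$. But $\alpha_2\beta_1\bar\beta_0=(\omega+o(1))|\beta_0|^2$, a contradiction.

\medskip
\textbf{Case 2: $-\frac12<X_\infty<1$.} Here $v\to\infty$, so $\sin t,\sin t'\gg\tau$. By~\eqref{eq:cubic}, $|Y'|=|Y|+O(\tau)$, and $|Y|$ is bounded below. Comparing the values of~$I_-$ shows that $Y$ and~$Y'$ have the same sign. Hence
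\[
 \alpha'=\alpha+O(\tau),\qquad \sin t'=\sin t+O(\tau).
\]

Suppose that $t'-t\to0$. Then the limits of $m$ and~$m'$ have the same complex parts. By~\eqref{eq:beta} they differ by a rotation about~$\qi$. So by~\eqref{eq:double} the limit of~$m$ is fixed by a rotation which takes $\qi$ to~$\qe$. Its three vectors~$\im a_j$ are then parallel, so $\beta_2\bar\beta_1$ is real in the limit. But by~\eqref{eq:beta} this limit is $\alpha^2-\bar\alpha$, whose imaginary part $Y(1+2X)$ is not zero.

Otherwise $\lim t<\pi/2$ and $t'=\pi-t+O(\tau)$. Then $v''=2V-v'$ satisfies $t(v'')=t+O(\tau)$, so $v''-v$ is bounded. But $\alpha(v'')=\bar\alpha+O(\tau)$ tends to a different open side than~$\alpha$. This contradicts Lemma~\ref{lem:est}(4).

\medskip
\textbf{Case 3: $X_\infty=1$.} Now $\alpha,\alpha'\to1$, $r\to0$ and $\sin t\gg\tau$. The imaginary part of $\alpha_0\alpha_1\alpha_2=\alpha^3e^{2\Xi}$ is~$O(r^2)$, so $Y=O(r^2)$. We first show that $v'-v\to0$.

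Suppose that $v\leq1.2L$. By Lemma~\ref{lem:est} we have $v\geq L$, so that $\delta=O(\tau^{1.9})$, and also $\tau^{0.4}=O(r^2)$. From~\eqref{eq:cos} we get $t'=O(\tau^{0.95})$. So the right hand side of~\eqref{eq:cubic} is~$O(\tau^{1.9})$ at both points. This yields
\[
 |Y|\asymp r^2,\qquad |Y'|=|Y|+O(\tau^{1.5}),\qquad \im\Theta'=\im\Theta+O(\tau^2).
\]
By~\eqref{eq:Iexact} we have $I_-=Yt+X\im\Theta+O(\tau^2)$ at both points. Hence $Yt=Y't'+O(\tau^{1.9})$, and so $t'-t=O(\tau^{1.5})$. By Lemma~\ref{lem:est}(2), $v'-v$ is bounded and $\dot t\sim\frac32\tau$ on~$[v,v']$. Thus $v'-v\to0$.

Suppose that $v\geq1.2L$. Then $v'-v$ is bounded by~\eqref{eq:bounded}, so we may use Lemmas~\ref{lem:approx} and~\ref{lem:est} on all of~$[v,v']$. There $Y\to0$ and $\dot\alpha\to0$, while $\im(e^\Xi\cos\Theta)=O(\tau\sin t)$. Therefore the derivative of
\[
 \frac{I_+}{I_0}=\re(e^\Xi\cos\Theta)-\frac YX\,\im(e^\Xi\cos\Theta)
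\]
is $-(\frac32+o(1))\tau\sin t$. The gradient of~$\re a$ on~$S^3$ has length~$|\im a|$, and $|\im a_j|=O(r+\sin t)$. So by~\eqref{eq:double} the invariants of $m$ and~$m'$ agree up to $O((r+\sin t)\delta)$. We conclude that
\begin{equation}\label{eq:close}
 v'-v=O\Bigl(\frac{(r+\sin t)\,\tau^{1.08}}{\sin t}\Bigr)=o(1).
\end{equation}

In both situations put $\nu=r|v'-v|+\delta$, so that $\nu\ll r$. Since $|m_v|=O(r)$, equation~\eqref{eq:double} shows that the point~$m$ is moved only by~$O(\nu)$ under some rotation which takes $\qi$ to~$\qe$. The angle of such a rotation is bounded below. Hence the three vectors~$\im a_j$ lie within~$O(\nu)$ of its axis.

If $r^2\gg\tau$, we project onto the $\qj\qk$-plane and obtain $\im(\beta_2\bar\beta_1)=o(r^2)$. But $\alpha\to1$, and by \eqref{eq:beta} and~\eqref{eq:y} we have $|\im(\alpha\beta_2\bar\beta_1)|=\frac{\sqrt3}4|\dot y|\sim\frac{\sqrt3}2r^2$. This is a contradiction.

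If $r^2\asymp\tau$, then $v\geq1.2L$, and \eqref{eq:close} gives $\nu=O(\tau^{1.08})$. The vector~$\im a_0$ has length comparable to~$\sqrt\tau$, and its $\qi$-component is $Y=O(\tau)$. So the axis makes an angle~$O(\sqrt\tau)$ with the $\qj\qk$-plane. Since $\beta_1=O(\sqrt\tau)$, the $\qi$-component of~$\im a_1$ is then~$O(\tau)$. But this component is $-X\sin t+O(\tau)$, and $\sin t\gg\tau$.

So $\phi$ is injective for large~$N$, and by Lemma~\ref{lem:window} it is an embedding.
\end{proof}

We can now deduce the theorem stated in the introduction.

\begin{theorem}
Let $g\geq1$. For every sufficiently large multiple~$N$ of~$12$, the nearly K\"ahler~$\nks$ contains a closed, connected, embedded almost complex surface of genus~$g$ whose area is comparable to~$N$.
\end{theorem}
\begin{proof}
The surface is given by Theorems~\ref{thm:closed} and~\ref{thm:embedded}. By Lemma~\ref{lem:approx}, its area element on~$\T^+$ is comparable to~$r^2\,du\,dv$. By Lemma~\ref{lem:est}(1) and~\eqref{eq:V}, we have $\int_0^Vr^2\,dv\asymp V/L\sim N/2$.
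\end{proof}

\end{document}
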